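\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}

\begin{document}

\title{The domination number of triangulations of arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We call a connected graph a weak triangulation if each edge lies in at least two triangles and each neighborhood induces a connected subgraph. We prove that every weak triangulation on $n$ vertices, except the octahedron, has a dominating set of size at most $(2n+1)/7$, and that the constant $2/7$ is best possible. In particular the bound holds for triangulations of all closed surfaces, with no dependence on the genus. This improves the bound $n/3$ of Furuya and Matsumoto, and it removes planarity from the bound $17n/53$ of \v Spacapan and, up to the additive term $1/7$, from the bound $2n/7$ of Christiansen, Rotenberg and Rutschmann.
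\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ {\em dominates} a set $W\subseteq V(G)$ if each vertex of $W$ belongs to $D$ or has a neighbor in $D$. The domination number $\gamma(G)$ is the least size of a set that dominates $V(G)$. By a {\em triangulation} of a closed surface we mean a simple graph embedded in the surface so that each face is an open disc bounded by a triangle.

Matheson and Tarjan \cite{mt} showed that $\gamma(G)\leq n/3$ for plane triangulations on $n$ vertices, and conjectured that $n/4$ is the correct bound when $n$ is large. The constant $1/3$ was first lowered by \v Spacapan \cite{spacapan}, who obtained $17n/53$ for $n>6$. The best published bound is due to Christiansen, Rotenberg and Rutschmann.

\begin{theorem}\cite{crr}\label{crr}
If $G$ is a plane triangulation on $n>10$ vertices, then $\gamma(G)\leq 2n/7$.
\end{theorem}

Both improvements are proved by reductions along the outer face of a plane graph, and less is known on other surfaces. The bound $n/3$ was carried over to the projective plane, the torus and the Klein bottle in \cite{pz} and \cite{honjo}, and to all closed surfaces by Furuya and Matsumoto.

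\begin{theorem}\cite{furuya}\label{furuya}
If $G$ is a triangulation of a closed surface on $n$ vertices, then $\gamma(G)\leq n/3$.
\end{theorem}

To our knowledge no constant smaller than $1/3$ was known to work for all surfaces simultaneously. Better bounds are available when almost all degrees are equal to 6, see \cite{king} and \cite{liu}. In \cite{liu} a surface is reduced to the sphere by cutting along short cycles, which produces an error term that grows with the genus.

We show that the constant $2/7$ does not depend on the embedding at all. It follows from two local properties shared by the triangulations of all surfaces, and it is the best constant that follows from them. We do not prove the conjecture of Matheson and Tarjan. For plane triangulations our argument gives a short new proof of Theorem \ref{crr} for $n\not\equiv 3\pmod{14}$, and a bound that is larger by one for the remaining $n$.

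In the next section we define weak triangulations and state the main result. Its proof is based on matchings: we pair the vertices into edges, and then pair the edges so that one vertex dominates two of them. The second step resembles the usual treatment of transversals in hypergraphs of maximum degree two, see \cite{cm}. The vertices missed by a maximum matching are handled by 2-coloring a set that separates them and averaging over the two colors. Such colorings were used for plane triangulations by Francis, Illickan, Jose and Rajendraprasad \cite{francis}. On other surfaces they need not exist, and we control the failure by an argument that goes back to Seymour \cite{seymour}.

\section{The domination number of weak triangulations}

All graphs are finite and simple. We write $u\sim v$ if $u$ and $v$ are adjacent, $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A graph $H$ is {\em factor-critical} if $H-v$ has a perfect matching for every vertex $v$. We often identify an induced subgraph with its vertex set, and an edge with the set of its two ends.

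\begin{definition}
A connected graph $G$ with at least one edge is a weak triangulation if every edge of $G$ lies in at least two triangles, and $N(v)$ induces a connected subgraph for every vertex $v$.
\end{definition}

The following theorem is our main result. It is proved in the last section.

\begin{theorem}\label{main}
Let $G$ be a weak triangulation on $n$ vertices, different from the octahedron. Then $\gamma(G)\leq (2n+1)/7$. If $G$ is not factor-critical, and in particular if $n$ is even, then $\gamma(G)\leq 2n/7$.
\end{theorem}

\begin{corollary}
Let $G$ be a triangulation of a closed surface on $n$ vertices, different from the octahedron. Then $\gamma(G)\leq (2n+1)/7$, and $\gamma(G)\leq 2n/7$ unless $n\equiv 3\pmod{14}$.
\end{corollary}

\proof
This is clear for $K_3$. In any other triangulation the neighbors of a vertex, in their cyclic order, form a cycle, so $G$ is a weak triangulation. The numbers $(2n+1)/7$ and $2n/7$ have the same integer part unless $n\equiv 3\pmod 7$, and for even $n$ the second part of Theorem \ref{main} applies.
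\qed

The constant in Theorem \ref{main} cannot be lowered, even for planar graphs. To see this we use a graph on seven vertices that serves a similar purpose for near-triangulations in \cite{crr}.

\begin{theorem}\label{sharp}
For every $m\geq 2$ there is a planar weak triangulation on $n=7m$ vertices with domination number $2n/7$.
\end{theorem}

\proof
Let $J$ be obtained from the octahedron with nonadjacent pairs $aa',bb',cc'$ by adding a vertex $s$ adjacent to $a,b$ and $c$. Take a plane triangulation on $2m$ vertices with a perfect matching ($K_4$ or a double wheel), and identify each edge of the matching with the edge $ab$ of its own copy of $J$. Gluing along an edge preserves planarity and the property of being a weak triangulation. In each copy, the vertices $c,s,a',b',c'$ have no neighbors outside the copy, and no vertex of $J$ dominates all five of them. So a dominating set has at least two vertices in each of the $m$ disjoint copies. The reverse inequality holds because $\{a,a'\}$ dominates $J$.
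\qed

The graphs in Theorem \ref{sharp} have separating pairs of vertices, so they do not triangulate a surface. Whether $2/7$ can be replaced by $1/4$ for large triangulations of all surfaces is left open.

We shall use the theorem of Gallai and Edmonds in the following form (see \cite{lp}, Theorem 3.2.1).

\begin{theorem}\label{ge}
Every graph $H$ has a set $S\subseteq V(H)$ such that each odd component of $H-S$ is factor-critical, each even component of $H-S$ has a perfect matching, and each nonempty $T\subseteq S$ has neighbors in more than $|T|$ odd components of $H-S$.
\end{theorem}

By Hall's theorem, the vertices of $S$ can be matched to distinct adjacent odd components. The next standard lemma lets us give priority to some of the components.

\begin{lemma}\label{marked}
Let a bipartite graph with parts $S$ and $\cD$ have a matching that covers $S$, and let some elements of $\cD$ be marked. Then there are a matching $\mu$ that covers $S$, and a set $\cD'$ of marked elements with neighborhood $S'\subseteq S$, such that
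\begin{itemize}
\item[(i)] $\mu$ matches $S'$ into $\cD'$ and covers all marked elements outside $\cD'$,
\item[(ii)] for each $F\in\cD'$ there is a matching of $S'$ into $\cD'\setminus\{F\}$.
\end{itemize}
\end{lemma}

\proof
Choose $\mu$ so that it covers $S$ and as many marked elements as possible. Let $\cD'$ consist of the ends of $\mu$-alternating paths of even length (possibly zero) that start at uncovered marked elements. Switching $\mu$ along such a path uncovers its end, so the end is marked by the choice of $\mu$. The partner of any neighbor of $\cD'$ is again in $\cD'$. This gives (i), and the same switch gives (ii).
\qed

\section{Operations on matchings}

From now on $G$ is a weak triangulation different from the octahedron. For an edge $e$, let $Q(e)$ consist of the two ends of $e$ and all their common neighbors. Then $|Q(e)|\geq 4$, each vertex of $Q(e)$ dominates $e$, and each end of $e$ dominates $Q(e)$.

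For a matching $F$, let $V(F)$ be the set of vertices that it covers, and let $Q(F)=\bigcup_{e\in F}Q(e)$. We define two auxiliary graphs with vertex set $F$. In the graph $H(F)$, distinct $e$ and $f$ are adjacent if $Q(e)\cap Q(f)\neq\emptyset$. In the {\em digraph of $F$} there is an arc $e\to f$ if $e\neq f$ and $Q(e)$ contains an end of $f$.

\begin{definition}
A matching $F$ is closed if $Q(F)=V(F)$, and it is strong if its digraph is strongly connected. A trap is a closed and strong matching $F$ with three or four edges, such that $V(F)$ has a perfect matching which is strong and not closed. A matching is trap-free if none of its subsets is a trap.
\end{definition}

\begin{lemma}\label{trapfree}
If $W\subseteq V(G)$ has a perfect matching, then it has a trap-free perfect matching.
\end{lemma}

\proof
Choose a perfect matching $M$ of $W$ with the least number of closed subsets of size 3, and subject to this with the least number of closed subsets of size 4. Suppose that $F\subseteq M$ is a trap, and replace $F$ by a strong perfect matching $F'$ of $V(F)$ that is not closed. A closed subset of the new matching that meets $F'$ contains all of $F'$ and at least one more edge. So no closed subset of size at most $|F|$ is created, while $F$ is destroyed. This contradicts the choice of $M$.
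\qed

The next two lemmas show that a small closed matching is easy to dominate unless it contains a trap.

\begin{lemma}\label{three}
If $F$ is a closed matching with three edges and no single vertex dominates $V(F)$, then $F$ is a trap.
\end{lemma}

\proof
No vertex lies in all three sets $Q(e)$, $e\in F$. Hence these sets have size 4, and each of the six vertices lies in exactly two of them. If $Q(e)=e\cup f$ for some $e,f\in F$, then this set is a clique, so $Q(f)=Q(e)$ and the third edge has no common neighbors, which is impossible. So each edge of $F$ has a common neighbor in each of the other two, and $V(F)$ spans at least $3+3\cdot3=12$ edges. No vertex has five neighbors in $V(F)$, therefore $V(F)$ induces an octahedron.

Every perfect matching of the octahedron is strong, since each edge has two nonadjacent common neighbors. As $G$ is connected and is not the octahedron, some $u\in V(F)$ has a neighbor outside $V(F)$. Since $N(u)$ is connected, some edge of the octahedron at $u$ has a common neighbor outside $V(F)$. This edge extends to a perfect matching of $V(F)$, which is not closed.
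\qed

\begin{lemma}\label{five}
Let $F$ be a closed matching with five edges such that $H(F)$ is connected. If no two vertices dominate $V(F)$, then $F$ contains a trap.
\end{lemma}

\proof
Let $U=V(F)$. We first show that some vertex lies in three of the sets $Q(e)$, $e\in F$.

Suppose not. Then all these sets have size 4, and each vertex of $U$ is a common neighbor of exactly one edge of $F$. If $Q(e)=e\cup f$, then $Q(f)=Q(e)$ and $\{e,f\}$ is a component of $H(F)$. So this does not happen, and all in-degrees and out-degrees in the digraph of $F$ are 2. We claim that the five edges can be named so that
\begin{equation}\label{path}
h_1\to g_1\to e\leftarrow g_2\leftarrow h_2 .
\end{equation}
Fix $e$, let $g_1,g_2$ be its in-neighbors, and let $h_1,h_2$ be the other two edges. Each $h_i$ has an arc to $g_1$ or $g_2$. So we obtain (\ref{path}) unless, after renaming, $h_1$ and $h_2$ have arcs only to $g_2$ and to each other. In that case the in-neighbors of $g_1$ are $e$ and $g_2$, and the two remaining arcs are, say, $e\to h_1$ and $g_1\to h_2$. Then $g_2\to e\to h_1\leftarrow h_2\leftarrow g_1$, which proves the claim. Given (\ref{path}), choose $y_i\in g_i\cap Q(h_i)$. It dominates $h_i$ and $Q(g_i)$. The sets $Q(g_1)$ and $Q(g_2)$ contain different ends of $e$, so $\{y_1,y_2\}$ dominates $U$, a contradiction.

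So a vertex $y$ lies in $Q(e)$ for three edges $e\in F$. Let $A=aa'$ and $B=bb'$ be the other two edges. The sets $Q(A)$, $Q(B)$ and $\{y\}$ are pairwise disjoint, since otherwise two vertices dominate $U$. In particular the edge $yy'$ of $F$ that covers $y$ is one of the three. Select two common neighbors of $A$ and two of $B$, and let $z$ be the only vertex of $U\setminus(A\cup B\cup\{y\})$ that is not selected.

Suppose that $z=y'$, and let $t$ be a common neighbor of $yy'$. By symmetry, $t$ is in $A$ or is selected for $A$. If $t\in A$, then $\{t,b\}$ dominates $U$. Otherwise $t$ dominates $A$, $yy'$ and the edge of $F$ that covers $t$. The remaining edge other than $B$ has an end selected for $B$, and this end together with $t$ dominates $U$. Hence $z\neq y'$, and we may write
$$F=\{aa',\,bb',\,vv',\,uz,\,yy'\},\qquad y\sim v,v',u,z.$$
Let $t\neq y$ be a common neighbor of $uz$. Suppose that $v$ and $v'$ are selected for the same edge, say $A$, so that $u$ and $y'$ are selected for $B$. If $t\in A\cup\{v,v'\}$, then $\{t,y'\}$ dominates $U$, and if $t\in B\cup\{y'\}$, then $\{t,v\}$ dominates $U$. So we may assume that
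$$v,u\in Q(A)\quad\mbox{and}\quad v',y'\in Q(B).$$

We say that a pair {\em leaves} a vertex if it dominates all other vertices of $U$. That vertex is then adjacent to neither member of the pair. The pairs $\{u,b\}$ and $\{u,b'\}$ leave $v$, and $\{u,v'\}$ leaves $y'$. Moreover $t\notin B$, for otherwise $\{v,t\}$ dominates $U$. It follows that
\begin{itemize}
\item $t\in\{a,a',v'\}$,
\item $vv'$ has a common neighbor in $\{a,a',z\}$,
\item all common neighbors of $yy'$ are in $\{a,a',b,b',v,z\}$.
\end{itemize}

{\bf Case 1: $z$ has a neighbor in $A$, say $a$.} The pairs $\{a,b\}$ and $\{a,b'\}$ leave $y$, and $\{a,y'\}$ leaves $v'$. So $yy'$ has two common neighbors in $\{a',v,z\}$, and $vv'$ has one in $\{a',z\}$.

(1a) If $a'\in Q(vv')$, then $\{a',y'\}$ leaves $z$, and so $a',v\in Q(yy')$.

(1b) If $z\in Q(vv')$, then $\{a',v'\}$ leaves $y'$, and so $v,z\in Q(yy')$.

{\bf Case 2: $z$ has no neighbor in $A$.} Then $t=v'$. The pairs $\{a,v'\}$ and $\{a',v'\}$ leave $y'$, and $\{u,y'\}$ leaves $v$. So $yy'$ has two common neighbors in $\{b,b',z\}$. Since $y\notin Q(B)$, we may assume that they are $b$ and $z$. Now $\{a,y'\}$ and $\{a',y'\}$ leave $v'$, and so $z\in Q(vv')$.

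We rename the vertices according to the following table.
$$
\begin{array}{c|cccccccccc}
 & p&q&r&s&s'&x_1&x_2&x_3&d&d'\\ \hline
\mbox{Case (1a)}& v&a'&y&v'&y'&a&u&z&b&b'\\
\mbox{Case (1b)}& y&z&v&y'&v'&u&a&a'&b&b'\\
\mbox{Case 2}& z&y&v'&u&v&y'&b&b'&a&a'
\end{array}
$$
In all three cases $F=\{ps,\,rs',\,qx_1,\,x_2x_3,\,dd'\}$, both $pqr$ and $x_1x_2x_3$ are triangles, and
$$s,s'\sim p,q,r,d,d',\qquad x_1\sim p,q,\qquad x_2\sim q,r,\qquad x_3\sim r.$$
We prove that $F_1=F\setminus\{dd'\}$ is a trap. The pairs $\{x_2,d\}$, $\{x_1,d\}$, $\{r,d\}$, $\{q,d\}$ leave $p$, $r$, $x_1$, $x_3$, respectively, and the same holds for $d'$. So each edge of $F_1$ has an end adjacent to neither $d$ nor $d'$, and $F_1$ is closed. Consider the perfect matchings
$$F_1,\qquad F_2=\{rs,\,ps',\,qx_1,\,x_2x_3\},\qquad F_3=\{qs,\,ps',\,rx_2,\,x_1x_3\}$$
of $V(F_1)$. In each of them, the edges at $s$ and $s'$ have $p,q,r$ in their sets $Q$. Also $p,x_2\in Q(qx_1)$, $x_1\in Q(x_2x_3)$, $q,x_3\in Q(rx_2)$ and $x_2\in Q(x_1x_3)$. Hence all three matchings are strong. Each pair $\{x_i,s'\}$ leaves $s$, so $N(s)\cap V(F_1)=\{p,q,r\}$. Since $N(s)$ is connected and contains $d$, one of the edges $ps,rs,qs$ has a common neighbor outside $V(F_1)$. So $F_2$ or $F_3$ is not closed.
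\qed

We build two dominating sets at the same time. A {\em cover} of a set $X\subseteq V(G)$ is a pair $(X_1,X_2)$ with $X_1\cup X_2=X$; the two sets may intersect. For a given cover, the {\em cost} $c(W)$ of $W\subseteq V(G)$ is the minimum of $|D_1|+|D_2|$ over all $D_1,D_2\subseteq V(G)$ such that $X_i\cup D_i$ dominates $W$ for $i=1,2$. The cost is subadditive, and
\begin{equation}\label{average}
2\gamma(G)\leq |X_1|+|X_2|+c(V(G)).
\end{equation}

\begin{lemma}\label{key}
Let $M$ be a trap-free matching and $X\subseteq V(G)\setminus V(M)$. Then there are $M_0\subseteq M$ and $R\subseteq Q(M)\setminus X$ such that
\begin{itemize}
\item[(i)] $R\cap Q(M_0)=\emptyset$,
\item[(ii)] $V(M\setminus M_0)$ is dominated by a set of at most $2|R|/7$ vertices, and this set can be chosen to contain any one prescribed vertex of $R$,
\item[(iii)] $c(V(M_0))\leq |M_0|$ for every cover of $X$.
\end{itemize}
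\end{lemma}

\proof
Apply Theorem \ref{ge} to $H(M)$, and let $\cD$ be the set of odd components of $H(M)-S$. The sets $Q(F)$, $F\in\cD$, are pairwise disjoint. Two edges that are adjacent in $H(M)$ are dominated by one vertex. So if $F\in\cD$ has $2j+1$ edges and $x\in Q(F)$, then $V(F)$ is dominated by $x$ and $j$ further vertices: $x$ dominates one edge, and the others can be paired because $H(F)$ is factor-critical.

Mark $F$ if $Q(F)\cap X=\emptyset$ and no $j$ vertices dominate $V(F)$. For a marked $F$ we have
\begin{equation}\label{heavy}
|Q(F)|\geq \tfrac72(j+1).
\end{equation}
Indeed, if $j=0$ then $|Q(F)|\geq 4$. If $j\in\{1,2\}$, then $F$ is not closed by Lemmas \ref{three} and \ref{five}, so $|Q(F)|\geq 4j+3$. If $j\geq 3$, then $|Q(F)|\geq 4j+2$ is enough.

Let $\mu,\cD',S'$ be given by Lemma \ref{marked}. Define $R=\bigcup_{F\in\cD'}Q(F)$, and let $M_0$ consist of the edges of $M$ that lie neither in $S'$ nor in a member of $\cD'$. Property (i) holds because $S'$ is the neighborhood of $\cD'$.

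To prove (ii), let $x\in Q(F)$ with $F\in\cD'$ be the prescribed vertex, and match $S'$ into $\cD'\setminus\{F\}$. Dominate each member of $\cD'$ with $j+1$ vertices as above. For $F$ include $x$, and for a member $F'$ matched to $e\in S'$ include a vertex of $Q(e)\cap Q(F')$. By (\ref{heavy}) we use at most $2|R|/7$ vertices.

To prove (iii), split $M_0$ into the even components of $H(M)-S$, the odd components outside $\cD'$ together with their partners under $\mu$, and the odd components outside $\cD'$ that $\mu$ does not cover. A part of the first two kinds has a perfect matching in $H(M)$, so its cost is at most its number of edges. A part $F$ of the third kind is not marked. Either $j$ vertices dominate $V(F)$, or $Q(F)$ meets some $X_i$. In the latter case $j$ vertices suffice for $D_i$ and $j+1$ for the other set. In both cases $c(V(F))\leq 2j+1=|F|$.
\qed

Since $R$ and $V(M_0)$ are disjoint subsets of $Q(M)\setminus X$, we obtain the following.

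\begin{corollary}\label{cost}
If $M$ is a trap-free matching and $X\subseteq V(G)\setminus V(M)$, then $c(V(M))\leq \frac47|Q(M)\setminus X|$ for every cover of $X$. In particular, $V(M)$ is dominated by at most $\frac27|Q(M)|$ vertices.
\end{corollary}

The last lemma of this section is used to find a good cover. A {\em hypergraph} is here a family $\cH$ of sets of size 2 or 3, with repetitions allowed, and $V(\cH)$ is their union. It is {\em 2-colorable} if its vertices can be colored with two colors so that no member is monochromatic. Give weight 6 to members of size 2 and weight 4 to members of size 3, and denote the total weight by $\omega(\cH)$.

\begin{lemma}\label{hyper}
Every hypergraph $\cH$ has a (possibly empty) subfamily $\cH'$ and a set $Y\subseteq V(\cH)$ such that the members of $\cH$ disjoint from $Y$ form a 2-colorable hypergraph, and
$$7|Y|+3|V(\cH')|\leq\omega(\cH').$$
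\end{lemma}

\proof
We use induction on $|\cH|$. If $\cH$ is 2-colorable, take $Y$ and $\cH'$ empty. Otherwise let $\cC$ be a minimal subfamily that is not 2-colorable; it is connected. For $T\subseteq V(\cC)$ let $E(T)$ be the family of members of $\cC$ that meet $T$. As in \cite{seymour}, we have
\begin{equation}\label{surplus}
|E(T)|>|T|\qquad\mbox{for }\emptyset\neq T\subsetneq V(\cC).
\end{equation}
To see this, take a minimal $T$ that violates (\ref{surplus}). Then $|E(T)|=|T|$, and by Hall's theorem $E(T)=\{e_t:t\in T\}$ with $t\in e_t$. Color $V(\cC)\setminus T$ so that no member of $\cC\setminus E(T)$ is monochromatic, and then color $T$ one vertex at a time. At each step there is an uncolored $t$ such that $e_t$ has a colored vertex. This follows from connectivity at the first step, and from (\ref{surplus}) for the colored part of $T$ at later steps. Give $t$ the color opposite to that vertex. We obtain a 2-coloring of $\cC$, a contradiction. Note that (\ref{surplus}) implies $|\cC|\geq|V(\cC)|$.

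Let $y$ be a vertex of maximum degree in $\cC$. Apply the induction hypothesis to the members of $\cH$ that do not contain $y$, obtaining $\cH_0$ and $Y_0$. Put $\cH'=\cH_0\cup\cC$, $Y=Y_0\cup\{y\}$ and $T=V(\cC)\setminus V(\cH_0)$. Then $y\in T$ and $E(T)$ is disjoint from $\cH_0$, so it suffices to prove that
$$\omega(E(T))-3|T|\geq 7.$$

Suppose that $T=V(\cC)$. If $\cC$ has $m$ members of size 2, the left side is at least $|\cC|+2m$. Let $m=0$ and $|\cC|\leq 6$. Then $V(\cC)$ is contained in a set of six elements, and a random split of this set into halves makes a given triple monochromatic with probability $1/10$. So $\cC$ is 2-colorable, a contradiction. If $m\geq1$, color at random subject to one member of size 2 receiving both colors. The expected number of monochromatic members is at most $(m-1)/2+(|\cC|-m)/4$. It is at least 1, so $|\cC|+m\geq 6$ and $|\cC|+2m\geq7$.

Suppose that $T\neq V(\cC)$. If all members of $\cC$ have size 2, then (\ref{surplus}) gives the lower bound $6+3|T|$. Otherwise the degrees sum to more than $2|\cC|\geq 2|V(\cC)|$, so $y$ has degree at least 3. If $|T|\geq 3$, then (\ref{surplus}) gives the lower bound $4+|T|\geq7$. If $|T|=1$, or if $|T|=2$ and $|E(T)|\geq 4$, the left side is at least 9. There remains the case when $T=\{y,y'\}$ and $E(T)$ consists of three members, all containing $y$. By (\ref{surplus}), at least two of them contain $y'$. Take a 2-coloring of $\cC\setminus E(T)$ defined on $V(\cC)\setminus T$. Color $y$ so that the member of $E(T)$ without $y'$, if there is one, is not monochromatic, and give $y'$ the other color. This is a 2-coloring of $\cC$, so the case does not occur.
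\qed

\section{Small dominating sets in weak triangulations}

We now prove Theorem \ref{main}. Let $G$ be a weak triangulation on $n$ vertices, different from the octahedron. There are two cases, each with its own subsection.

\subsection{$G$ is factor-critical}

We first find a triangle $abw$ such that $G-\{a,b,w\}$ has a perfect matching. Let $wu$ be any edge, let $S$ be given by Theorem \ref{ge} for $G-\{w,u\}$, and put $Y=S\cup\{u\}$. The graph $G-w-Y$ has at least $|Y|$ odd components (by parity if $S=\emptyset$). So a perfect matching $P$ of $G-w$ matches $Y$ bijectively to these components. Let $\cK$ be a minimal nonempty family of them whose set $Y'$ of neighbors in $Y$ satisfies $|Y'|\leq|\cK|$. Then $|Y'|=|\cK|$, and $Y'\cup\bigcup\cK$ is a union of edges of $P$.

Some $K\in\cK$ contains a neighbor of $w$. Otherwise $G-Y'$ has at least $|Y'|$ odd components, and $G-y$ has no perfect matching for $y\in Y'$. Since $N(w)$ is connected and contains $u\notin K$, there are adjacent $a,b\in N(w)$ with $a\in K$ and $b\in Y'$. By the minimality of $\cK$ and Hall's theorem, $\cK\setminus\{K\}$ can be matched onto $Y'\setminus\{b\}$. The members of $\cK$ are factor-critical, so we can change $P$ inside $Y'\cup\bigcup\cK$ to a perfect matching of $G-w$ that contains $ab$. Thus $abw$ is the desired triangle.

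By Lemma \ref{trapfree}, $G-\{a,b,w\}$ has a trap-free perfect matching $M$. Apply Lemma \ref{key} with $X=\{a,b\}$ and use the cover $(\{a\},\{b\})$.

If $w\notin R$, then $R$ and $V(M_0)$ are disjoint subsets of $V(M)$, and
$$c(V(G))=c(V(M))\leq\tfrac47|R|+|M_0|\leq\tfrac47(n-3).$$
By (\ref{average}), $\gamma(G)\leq 1+\frac27(n-3)=(2n+1)/7$.

If $w\in R$, choose the set in Lemma \ref{key}(ii) so that it contains $w$. It dominates all vertices outside $V(M_0)$. By Corollary \ref{cost}, $\gamma(G)\leq\frac27|R|+\frac27|Q(M_0)|$, which is at most $2n/7$ by Lemma \ref{key}(i).

\subsection{$G$ is not factor-critical}

Let $S$ be given by Theorem \ref{ge} for $G$. If $S=\emptyset$, then $G$ has a perfect matching, and $\gamma(G)\leq 2n/7$ by Lemma \ref{trapfree} and Corollary \ref{cost}. So let $S\neq\emptyset$. In this subsection, a component means a component of $G-S$.

For each odd component $K$ and each $w\in K$, fix a trap-free perfect matching $M^w$ of $K-w$. Apply Lemma \ref{key} to it with $X=S$, and denote the resulting sets by $M_0^w$ and $R^w$. Note that $R^w\subseteq K$. We call $K$ {\em rich} if $N[w]\cap R^w\neq\emptyset$ for some $w\in K$, and {\em poor} otherwise.

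Apply Lemma \ref{marked} to the bipartite graph formed by $S$ and the odd components, with the poor components marked. We obtain a matching $\mu$ and a family $\cK$ of poor components with neighborhood $X\subseteq S$. The matching $\mu$ matches $X$ into $\cK$, and each odd component outside $\cK$ is rich or is matched to a vertex of $S\setminus X$. Put
$$V_1=X\cup\bigcup\cK,\qquad V_2=V(G)\setminus V_1.$$
We prove that $c(V_2)\leq\frac47|V_2|$ for every cover of $X$, and that some cover of $X$ satisfies $|X_1|+|X_2|+c(V_1)\leq\frac47|V_1|$. By (\ref{average}) this gives $\gamma(G)\leq 2n/7$.

\subsubsection{The cost of $V_2$}

Let $K_1,\ldots,K_\ell$ be the odd components outside $\cK$ that are not covered by $\mu$. They are rich. For each $i$ choose $w_i\in K_i$ with $N[w_i]\cap R^{w_i}\neq\emptyset$, and write $M_i=M_0^{w_i}$ and $R_i=R^{w_i}$. In Lemma \ref{key}(ii) we may prescribe a vertex of $N[w_i]$, so
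\begin{equation}\label{rich}
c(K_i\setminus V(M_i))\leq\tfrac47|R_i|.
\end{equation}

The set $W=V_2\setminus(K_1\cup\ldots\cup K_\ell)$ consists of $S\setminus X$, the odd components matched to $S\setminus X$, and the even components. So it has a perfect matching, and we choose a trap-free one, $M_W$. As $W$ contains $|S\setminus X|$ odd components, no edge of $M_W$ has both ends in $S$. Therefore $Q(M_W)\subseteq W\cup X$. By Lemma \ref{key}(i) we also have $Q(M_i)\subseteq(K_i\setminus R_i)\cup S$.

Let $M=M_W\cup M_1\cup\ldots\cup M_\ell$. In the digraph of $M$ no arc enters $M_i$ from outside. Hence every strong subset of $M$ lies in $M_W$ or in one of the $M_i$, and $M$ is trap-free. Since $Q(M)\setminus X\subseteq V_2\setminus(R_1\cup\ldots\cup R_\ell)$, Corollary \ref{cost} gives
$$c(V(M))\leq\tfrac47\bigl(|V_2|-|R_1|-\ldots-|R_\ell|\bigr).$$
Adding the inequalities (\ref{rich}), we get $c(V_2)\leq\frac47|V_2|$ for every cover of $X$.

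\subsubsection{The cost of a poor component}

For $K\in\cK$ and a cover of $X$, define the {\em saving} $\sigma(K)=4|K|-7c(K)$. Suppose that $w\in K$ has a neighbor in $X_1$ and a neighbor in $X_2$. All neighbors of $K$ in $S$ lie in $X$, so Lemma \ref{key} gives $c(K)\leq\frac47|R^w|+|M_0^w|$. Since $K$ is poor, $w\notin R^w$. Thus $|K|=1+|R^w|+2|M_0^w|+t^w$, where $t^w\geq0$ counts the remaining vertices of $K$, and
\begin{equation}\label{saving}
\sigma(K)\geq 4+|M_0^w|+4t^w .
\end{equation}

Choose for each $K\in\cK$ a neighbor $x_K\in X$, taking the partner of $K$ under $\mu$ if there is one. Every vertex of $X$ is chosen at least once. By Theorem \ref{ge}, $x_K$ has neighbors in two different components. As $N(x_K)$ is connected, there is a triangle $wx_Kx'$ with $w\in K$ and $x'\in X$. In particular, $G[X]$ has no isolated vertices. We claim that $K$ satisfies one of the following.
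\begin{itemize}
\item[(a)] $\sigma(K)\geq4$ for every cover of $X$.
\item[(b)] $G[X]$ contains a path $P_K$ on three vertices, with $x_K\in P_K$, such that $\sigma(K)\geq4$ whenever $X_1$ and $X_2$ both meet $P_K$.
\item[(c)] $G[X]$ contains an edge $P_K$, with $x_K\in P_K$, such that $\sigma(K)\geq6$ whenever $X_1$ and $X_2$ both meet $P_K$.
\end{itemize}

If $K=\{w\}$, then $x_K$ and two common neighbors of $wx_K$ form a path in $N(w)\subseteq X$, and (b) holds by (\ref{saving}). Let $|K|\geq3$. If $|M_0^w|+4t^w\geq2$, then (c) holds with $P_K=x_Kx'$.

Otherwise $t^w=0$ and $|M_0^w|\leq1$. Since $K$ is factor-critical, $w$ has at least two neighbors in $K$, and since $K$ is poor, none of them is in $R^w$. So $M_0^w$ is a single edge $uv$, the vertices $u,v,w$ form a triangle, and $K=R^w\cup\{u,v,w\}$. We show that $c(K)\leq\frac47|R^w|+1$ for every cover, which gives $\sigma(K)\geq5$ and hence (a).

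If $R^w=\emptyset$, then each edge of the triangle $uvw$ has a common neighbor in $X$. Two of the three edges have one in the same set $X_i$. This $X_i$ dominates $K$, and one vertex suffices for the other set. If $R^w\neq\emptyset$, then by the connectivity of $K$ we may assume that $u$ has a neighbor in $R^w$. By Lemma \ref{key}(ii), at most $\frac27|R^w|$ vertices dominate $R^w\cup\{u\}$. The edge $vw$ has a common neighbor different from $u$. It is not in $R^w$, so it is in $X$, and $c(\{v,w\})\leq1$. This proves the claim.

\subsubsection{The choice of the cover}

Assign to each $K\in\cK$ one of the types (a), (b), (c) that it satisfies. Let $\cH$ be the hypergraph formed by the vertex sets of the paths $P_K$, one for each $K$ of type (b) or (c). Let $\cH'$ and $Y$ be given by Lemma \ref{hyper}. There is a cover of $X$ with $X_1\cap X_2=Y$ such that $X_1$ and $X_2$ both meet every $P_K$. Among these covers choose one with the largest number of {\em mixed} edges, that is, edges of $G[X]$ that meet both $X_1$ and $X_2$. Note that both sets meet $P_K$ if and only if $P_K$ has a mixed edge.

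Both $X_1$ and $X_2$ dominate $X$. Indeed, suppose that $X_2$ does not dominate $x\in X$. Then no edge at $x$ is mixed. Moving $x$ from $X_1$ to $X_2$ keeps all mixed edges and creates a new one, because $x$ has a neighbor in $X$. This contradicts the choice of the cover. Hence $c(X)=0$.

Every $K\in\cK$ now has $\sigma(K)\geq4$. The components whose paths belong to $\cH'$ have total saving at least $\omega(\cH')\geq7|Y|+3|V(\cH')|$. Let $x\in X\setminus V(\cH')$, and let $K$ be its partner under $\mu$. Then $K$ is not one of these components, since $K$ has type (a) or $x\in P_K$. Distinct vertices have distinct partners, and so
$$\sum_{K\in\cK}\sigma(K)\geq 7|Y|+3|X|.$$
It follows that
$$7\bigl(|X_1|+|X_2|+c(V_1)\bigr)\leq 7|X|+7|Y|+\sum_{K\in\cK}\bigl(4|K|-\sigma(K)\bigr)\leq 4|V_1|.$$
Therefore $\gamma(G)\leq 2n/7$, and Theorem \ref{main} is proved.
\qed

\end{document}
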